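# Fitting Tractable DL Ontologies to ABox and Query Examples Is Undecidable

Claude

*Autonomous unpublished manuscript*

## Abstract

Given positive and negative examples that each consist of an ABox and a query, one can decide whether some $\mathcal{ALCI}$-ontology fits them, and also whether some Horn ontology in $\mathcal{EL}$ or $\mathcal{ELI}$ does. Horn ontologies guarantee tractable query evaluation, but they are not the only tractable ones. We show that, unless PTime = NP, it is undecidable whether a tractable ontology fits. Already for atomic queries, no algorithm separates the collections of examples fitted by a Datalog-rewritable $\mathcal{ALC}$-ontology from those for which every fitting $\mathcal{ALCI}$-ontology is coNP-hard. With conjunctive queries, the same holds for first-order rewritable $\mathcal{ALCI}$-ontologies. Given a background ontology, undecidability extends to all languages between $\mathcal{ELI}_\bot$ and equality-free first-order logic. In contrast, fitting guarded existential rules is 2ExpTime-complete.

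## 1 Introduction

A fitting problem asks for a formal object that agrees with a set of labeled examples. In description logic (DL), the object was at first a concept (Funk et al. 2019). More recently it has been an entire ontology. For ontology-mediated querying, the natural examples are pairs $(\mathcal A,q)$ of an ABox and a Boolean query. An ontology $\mathcal O$ fits if $\mathcal A\cup\mathcal O\models q$ holds for every positive example and for no negative one.

Two kinds of ontology language have been studied in this setting. Funk, Grosser, and Lutz (2025) give decision procedures for $\mathcal{ALC}$ and $\mathcal{ALCI}$. Their ontologies guess a homomorphism into a finite structure, so query evaluation under them can be coNP-hard in data complexity. Grosser and Lutz (2026) give decision procedures for the Horn DLs $\mathcal{EL}$ and $\mathcal{ELI}$, which are of interest because of their better computational behavior. They ask about further Horn languages, among them guarded existential rules.

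Horn syntax is sufficient for tractability, but not necessary. Two small examples can already exclude every $\mathcal{ELI}_\bot$-ontology and yet admit a first-order (FO) rewritable $\mathcal{ALC}$-ontology (Example 1). An engineer who learns that no Horn ontology fits will therefore ask whether *any* tractable one does. There is reason to expect an algorithm. Tractability, Datalog-rewritability, and FO-rewritability of atomic queries (AQs) are all decidable for a given $\mathcal{ALCI}$-ontology (Bienvenu et al. 2014; Bulatov 2017; Zhuk 2020).

Our main result is that no such algorithm exists, even for AQ examples. From a counter machine, we compute a collection of examples that always has a small fitting $\mathcal{ALC}$-ontology. If the machine accepts, a Datalog-rewritable $\mathcal{ALC}$-ontology fits. If it rejects, every fitting $\mathcal{ALCI}$-ontology is coNP-hard. Thus, unless PTime = NP, every tractable fragment of $\mathcal{ALCI}$ with a decidable fitting problem fails on some collection that has a Datalog-rewritable fit. Moreover, the size of a smallest such fit has no computable bound.

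This may be unexpected because AQ examples behave like Datalog rules, which create no new elements. The reason is that tractability creates them. A tractable ontology has a certain polymorphism, and suitable rules force this polymorphism to produce a successor chain one element at a time. The main technical task is to show that the chain can remain faithful for arbitrarily many steps in a finite structure whose constraint satisfaction problem is solved by arc consistency.

We prove three further results. With conjunctive queries (CQs) in the examples, undecidability extends to FO-rewritability. If the fitted ontology extends a background ontology, undecidability no longer depends on the choice of DL, and one may demand tractability of all unions of CQs (UCQs). Finally, the syntactic approach does extend to guarded existential rules, which answers the question of Grosser and Lutz for that language. Table 1 gives an overview.

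| Fitting ontology | AQ examples | (U)CQ examples |
|---|---|---|
| $\mathcal{ALC}$, $\mathcal{ALCI}$ | coNP | 2ExpTime |
| $\mathcal{EL}$ / $\mathcal{ELI}$ | in PTime | $\Sigma^P_2$ / ExpTime |
| tractable $\mathcal{ALC}$, $\mathcal{ALCI}$ | **undecidable** | **undecidable** |
| Datalog-rewritable $\mathcal{ALC}$, $\mathcal{ALCI}$ | **undecidable** | **undecidable** |
| FO-rewritable $\mathcal{ALCI}$ | open | **undecidable** |
| guarded existential rules | **decidable** | **2ExpTime** |

*Table 1: Rows 1 and 2 are due to Funk, Grosser, and Lutz (2025) and to Grosser and Lutz (2026). Row 3 assumes PTime ≠ NP.*

We rely on the correspondence between ontologies and constraint satisfaction due to Lutz and Wolter (2017) and Bienvenu et al. (2014). The closest related work concerns promise constraint satisfaction. Kazda, Mayr, and Zhuk (2022) study tractable structures that lie homomorphically between two given finite ones. Larrauri (2025) proves several meta-problems undecidable by encoding grids in polymorphisms. In that setting, the existence of an intermediate structure solved by arc consistency is decidable by the power set construction (Feder and Vardi 1998). Our lower bound applies already to such structures.

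## 2 Preliminaries

### 2.1 Description Logic and Queries

An *$\mathcal{ALCI}$-concept* is built from concept names and $\top$ using $\neg$, $\sqcap$, and $\exists r.C$, where $r$ is a role name or its inverse. We use $\bot$, $\sqcup$, and $\forall r.C$ as abbreviations. $\mathcal{ALC}$ omits inverse roles, $\mathcal{ELI}$ omits negation, and $\mathcal{ELI}_\bot$ adds $\bot$ to $\mathcal{ELI}$. An *ontology* is a finite set of concept inclusions (CIs) $C\sqsubseteq D$. An *ABox* is a finite nonempty set of assertions $A(a)$ and $r(a,b)$. The semantics is the usual one, with individual names denoting themselves. A *signature* is a finite set of symbols.

Queries are Boolean and may contain individual names. An AQ has the form $Q(a)$ with $Q$ a concept name. For an $\mathcal{ELI}$-concept $C$, we regard $C(a)$ as a tree-shaped CQ.

An ontology $\mathcal O$ is *tractable* if, for every concept name $Q$, one can decide $\mathcal A\cup\mathcal O\models Q(a)$ in time polynomial in the size of $\mathcal A$. It is *Datalog-rewritable* if, for every $Q$ and signature $\Sigma$, some Datalog program returns on each $\Sigma$-ABox $\mathcal A$ exactly those $a$ with $\mathcal A\cup\mathcal O\models Q(a)$. *FO-rewritability* is defined likewise. For a UCQ, rewritability is defined by treating its individual names as answer variables.

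Call an ontology *linear* if each CI has the form $A\sqsubseteq C$, $\top\sqsubseteq C$, or $C\sqsubseteq\bot$, with $A$ a concept name and $C$ an $\mathcal{ELI}$-concept. Such ontologies amount to linear existential rules with negative constraints. Under them, ABox consistency and all UCQs are FO-rewritable (Calì, Gottlob, and Lukasiewicz 2012).

### 2.2 Homomorphisms and Polymorphisms

We view interpretations and ABoxes as relational structures. Homomorphisms between them need not fix individual names. For a finite structure $\mathfrak A$, $\mathrm{CSP}(\mathfrak A)$ asks whether a given finite structure maps homomorphically to $\mathfrak A$. The *core* of $\mathfrak A$ is a smallest induced substructure onto which $\mathfrak A$ retracts. A *polymorphism* is an operation on the domain that preserves all relations when applied componentwise.

An *Olšák operation* is a 6-ary operation $o$ that satisfies $o(x,\dots,x)=x$ and
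$$o(x,y,y,y,x,x)=o(y,x,y,x,y,x)=o(y,y,x,x,x,y).$$
We write $x*y$ for the common value. Reading the three argument lists position by position gives the six non-constant triples over $\{x,y\}$. So $o$ maps these triples, suitably ordered, to $(x*y,x*y,x*y)$.

The following theorem collects known results. They are usually stated for Taylor operations, whose existence is equivalent to that of Olšák operations (Olšák 2017).

**Theorem 1.** *Let $\mathfrak A$ be a finite structure.*

1. *If the core of $\mathfrak A$ has no Olšák polymorphism, then $\mathrm{CSP}(\mathfrak A)$ is NP-complete (Bulatov, Jeavons, and Krokhin 2005). Its complement is then definable neither in Datalog (Larose and Zádori 2007) nor in FO (Atserias 2008).*
2. *If $\mathfrak A$ has an Olšák polymorphism, then $\mathrm{CSP}(\mathfrak A)$ is in PTime (Bulatov 2017; Zhuk 2020).*

A *set function* of $\mathfrak A$ is a map $f$ from nonempty sets of elements to elements, with $f(\{d\})=d$, that preserves each relation $R$ in the following sense. If $\emptyset\ne X\subseteq R$ has projections $X_1,\dots,X_k$, then $(f(X_1),\dots,f(X_k))\in R$.

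### 2.3 ABox Examples and the Fitting Problem

An *example* is a pair $(\mathcal A,q)$ in which every individual name of $q$ occurs in $\mathcal A$. A *collection* $E=(E^+,E^-)$ consists of two finite sets of examples. An ontology $\mathcal O$ *fits* $E$ if $\mathcal A\cup\mathcal O\models q$ for all $(\mathcal A,q)\in E^+$ and for no $(\mathcal A,q)\in E^-$. It may use symbols outside the signature $\mathrm{sig}(E)$ of $E$.

An interpretation $\mathcal I$ *respects* $(\mathcal A,Q(a))$ if $h(a)\in Q^{\mathcal I}$ for every homomorphism $h:\mathcal A\to\mathcal I$. We recall the standard translations between ontologies and finite interpretations, in the form needed below.

Let $\mathcal O$ be a satisfiable $\mathcal{ALCI}$-ontology and $\Sigma$ a signature. Let $\mathrm{cl}$ consist of the subconcepts of $\mathcal O$ and the concept names in $\Sigma$. The *type* of an element is the set of concepts from $\mathrm{cl}$ that it satisfies. The $\Sigma$-interpretation $\mathcal T_{\mathcal O,\Sigma}$ has as elements the types realized in models of $\mathcal O$. A concept name holds at the types that contain it. A role name $r$ links $t$ to $t'$ if

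- $C\in t'$ implies $\exists r.C\in t$, for all $\exists r.C\in\mathrm{cl}$, and
- $C\in t$ implies $\exists r^-.C\in t'$, for all $\exists r^-.C\in\mathrm{cl}$.

**Lemma 1.** *A $\Sigma$-ABox $\mathcal A$ is consistent with $\mathcal O$ iff $\mathcal A\to\mathcal T_{\mathcal O,\Sigma}$. For $Q\in\Sigma$, we have $\mathcal A\cup\mathcal O\models Q(a)$ iff $\mathcal T_{\mathcal O,\Sigma}$ respects $(\mathcal A,Q(a))$.*

*Proof.* Sending elements to their types is a homomorphism from the $\Sigma$-reduct of any model of $\mathcal O$. Conversely, let $h:\mathcal A\to\mathcal T_{\mathcal O,\Sigma}$. Take disjoint models of $\mathcal O$, one for each individual $b$, in which $b$ has type $h(b)$, and add the edges of $\mathcal A$. By induction on concepts, no type changes. So the homomorphisms from $\mathcal A$ are exactly the type assignments induced by models of $\mathcal A$ and $\mathcal O$. ∎

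We call $\mathcal O$ *hard over $\Sigma$* if the core of $\mathcal T_{\mathcal O,\Sigma}$ has no Olšák polymorphism. This property is decidable.

**Lemma 2.** *Let $\mathcal O$ fit $E$ and be hard over $\mathrm{sig}(E)$, and let $(\mathcal A,G(c))\in E^-$. Then evaluating $G$ under $\mathcal O$ is coNP-hard on $\mathrm{sig}(E)$-ABoxes, and $\mathcal O$ is neither Datalog- nor FO-rewritable.*

*Proof.* Models of $\mathcal O$ are closed under disjoint union. So an ABox $\mathcal B$ disjoint from $\mathcal A$ is inconsistent with $\mathcal O$ iff $\mathcal B\cup\mathcal A\cup\mathcal O\models G(c)$. Also, a rewriting of a fresh concept name defines inconsistency. Now apply Lemma 1 and Theorem 1. ∎

Conversely, let $\mathcal I$ be a finite $\Sigma$-interpretation. The $\mathcal{ALC}$-ontology $\mathcal O_{\mathcal I}$ states that fresh concept names $P_d$, $d\in\Delta^{\mathcal I}$, partition the domain. For all $A,r\in\Sigma$, it further contains
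$$A\equiv\bigsqcup_{d\in A^{\mathcal I}}P_d,\qquad\qquad P_d\sqcap\exists r.P_e\sqsubseteq\bot\quad\text{if }(d,e)\notin r^{\mathcal I}.$$

**Lemma 3.** *For examples over $\Sigma$, we have $\mathcal A\cup\mathcal O_{\mathcal I}\models Q(a)$ iff $\mathcal I$ respects $(\mathcal A,Q(a))$. If $\mathcal I$ has an Olšák polymorphism, then $\mathcal O_{\mathcal I}$ is tractable. If $\mathcal I$ has a set function, then $\mathcal O_{\mathcal I}$ is Datalog-rewritable.*

*Proof.* Expand $\mathcal I$ to $\mathcal I^+$ by interpreting $P_d$ as $\{d\}$. Let $\mathcal A$ be any ABox, and let homomorphisms to $\mathcal I^+$ ignore symbols outside its signature. The partition in a model of $\mathcal A$ and $\mathcal O_{\mathcal I}$ gives a homomorphism $\mathcal A\to\mathcal I^+$. Conversely, such a homomorphism gives a model on the individuals of $\mathcal A$ by pulling back the concept names.

Hence $Q(a)$ is entailed iff no homomorphism maps $a$ to an element $c\notin Q^{\mathcal I^+}$. If $Q$ is outside the signature, then $Q(a)$ is entailed iff $Q(a)\in\mathcal A$ or there is no homomorphism at all. This proves the first claim. Olšák operations preserve singletons, so the second claim follows from Theorem 1.

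For the third claim, we test whether $a$ can be mapped to $c$ by arc consistency (Feder and Vardi 1998; Dalmau and Pearson 1999). Exhaustively *exclude* a value $d$ for an individual $b$ if

- $b=a$ and $d\ne c$, or
- $A(b)\in\mathcal A$ and $d\notin A^{\mathcal I^+}$, or
- for a possibly inverse role $r$, all $r$-neighbors of $d$ are excluded for some $r$-neighbor of $b$.

If some individual loses all values, no such homomorphism exists. Otherwise, applying the set function to the remaining values of each individual yields one. Exclusion is computed by Datalog rules for binary predicates $X_{c,d}(a,b)$. The goal rule requires the test to fail for each of the finitely many relevant $c$. ∎

### 2.4 Counter Machines

A *machine* $M$ has finitely many states, including $s_0$ and the halting states $s_{\rm acc}$ and $s_{\rm rej}$, and two counters that start at zero. Halting states have no transitions. Every other state $s$ has, for some $k\in\{1,2\}$, either one transition $(s,\mathsf{inc}_k,s')$ or two transitions $(s,\mathsf{zero}_k,s')$ and $(s,\mathsf{dec}_k,s'')$. The instruction $\mathsf{zero}_k$ applies if counter $k$ is zero, and $\mathsf{dec}_k$ applies otherwise. We assume that the initial state $s_0$ has an increment transition.

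These machines simulate Turing machines (Minsky 1967). Hence no decidable set contains all accepting machines and no rejecting one.

## 3 Atomic Queries

We first observe that tractable fitting differs from both Horn fitting and unrestricted fitting.

**Example 1.** Let $(\{r(a,a)\},Q(a))$ be positive and $(\{r(b,c),r(c,b)\},Q(b))$ be negative. The loop is simulated by the 2-cycle, so no $\mathcal{ELI}_\bot$-ontology fits (Grosser and Lutz 2026). The familiar ontology
$$P\sqcap\exists r.P\sqsubseteq Q,\qquad \neg P\sqcap\exists r.\neg P\sqsubseteq Q$$
does fit. It is FO-rewritable: $P$ is entailed only where asserted, and $Q$ rewrites to $Q(x)\vee r(x,x)\vee\exists y\,(P(x)\wedge r(x,y)\wedge P(y))$.

**Example 2.** Let $(\{r(a,a),B(c)\},G(c))$ be positive. Let $(\mathcal K,G(c))$ be negative, where $\mathcal K$ is a symmetric $r$-triangle with $B$ at every vertex. Then $\mathcal O_{\mathcal K}$ fits. For any fitting $\mathcal O$, however, $\mathcal T_{\mathcal O,\{r,B,G\}}$ contains a symmetric triangle and no loop. So ABox consistency is NP-hard (Hell and Nešetřil 1990).

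The general situation is described by the following characterization.

**Theorem 2.** *Assume PTime ≠ NP, and let $E$ be a collection of AQ examples with $E^-\neq\emptyset$. The following are equivalent:*

1. *a tractable $\mathcal{ALC}$-ontology fits $E$;*
2. *a tractable $\mathcal{ALCI}$-ontology fits $E$;*
3. *some finite interpretation with an Olšák polymorphism respects all positive examples and no negative one.*

*Proof.* '1 ⇒ 2' is trivial, and '3 ⇒ 1' follows from Lemma 3.

'2 ⇒ 3'. Let $\mathcal O$ be as in Point 2 and $\mathcal T=\mathcal T_{\mathcal O,\mathrm{sig}(E)}$. Write $t\le t'$ if an endomorphism of $\mathcal T$ maps $t$ to $t'$. Let $e=(\mathcal A,Q(a))\in E^-$. By Lemma 1, a homomorphism $h_e:\mathcal A\to\mathcal T$ maps $a$ to some $t\notin Q^{\mathcal T}$. We may take $t$ to be $\le$-maximal outside $Q^{\mathcal T}$.

Consider the CSP of $\mathcal T$ expanded by the unary relation $\{t\}$. Given an instance, merge all elements in this relation into one element $b$, adding $b$ if there are none. Attach a copy of $\mathcal T$ by identifying $t$ with $b$, and call the resulting ABox $\mathcal B$. By maximality of $t$, the instance has a solution iff $\mathcal B\cup\mathcal O\not\models Q(b)$. So this CSP is in PTime. By Theorem 1, $\mathcal T$ has a retract $\mathcal I_e$ that contains $t$ and has an Olšák polymorphism.

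The product of all $\mathcal I_e$ has an Olšák polymorphism too. It respects the positive examples, since this passes from $\mathcal T$ to induced substructures and to products. Composing $h_e$ with all the retractions shows that it does not respect $e$. ∎

Point 3 is semi-decidable. Our main theorem shows that it is not decidable.

**Theorem 3.** *From a machine $M$, one can compute a collection $E_M$ of AQ examples with a single negative example such that:*

1. *an $\mathcal{ALC}$-ontology of size polynomial in $M$ fits $E_M$;*
2. *if $M$ accepts, then a Datalog-rewritable $\mathcal{ALC}$-ontology fits $E_M$;*
3. *if $M$ rejects, then every $\mathcal{ALCI}$-ontology that fits $E_M$ is hard over $\mathrm{sig}(E_M)$.*

The proof has two steps. We first show that AQ examples can express rules about relations of higher arity. We then simulate $M$ by such rules.

### 3.1 From Rules to Examples

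Fix a relational signature with arities between 1 and 4. A *rule* has a nonempty conjunction of atoms as its body and contains no constants. Its head is $\bot$ or an atom whose variables occur in the body. Let $\Pi$ be a finite set of rules and $\mathfrak D$ a finite structure with domain $D$. A *model of $(\mathfrak D,\Pi)$* is a structure $\mathfrak M$ that satisfies $\Pi$ and admits a homomorphism $\mathfrak D\to\mathfrak M$.

For a structure $\mathfrak M$ with domain $\Delta$, define an interpretation $\mathfrak M^\uparrow$ with domain $\Delta^4$. Each $k$-ary symbol $R$ becomes a concept name, interpreted as $R^{\mathfrak M}\times\Delta^{4-k}$. For $1\le i\le4$, the role name $p_i$ links $(d_1,\dots,d_4)$ to $(d_i,d_i,d_i,d_i)$. A fresh concept name $B$ holds everywhere, and a fresh concept name $G$ holds nowhere.

For a rule $\rho$, the ABox $\mathcal A_\rho$ has one individual for each variable and one for each occurrence of an atom, including the head. It contains $p_i(\alpha,x)$ if $x$ is the $i$-th argument of $\alpha$. It contains $R(\alpha)$ if $\alpha$ is a body atom with symbol $R$. The collection $E(\mathfrak D,\Pi)$ consists of

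- the positive example $(\mathcal A_\rho,R(\alpha))$, for each rule $\rho$ whose head is an atom $\alpha$ with symbol $R$;
- the positive example $(\mathcal A_\rho\cup\{B(c)\},G(c))$ with $c$ fresh, for each rule $\rho$ with head $\bot$;
- the negative example $(\mathfrak D^\uparrow,G(c))$, where $c$ is any element of $\mathfrak D^\uparrow$.

**Lemma 4.** *Let $E=E(\mathfrak D,\Pi)$.*

1. *If $\mathfrak M$ is a finite model of $(\mathfrak D,\Pi)$, then $\mathcal O_{\mathfrak M^\uparrow}$ fits $E$. If $\mathfrak M$ has a set function, this ontology is Datalog-rewritable.*
2. *If some $\mathcal{ALCI}$-ontology that fits $E$ is not hard over $\mathrm{sig}(E)$, then $(\mathfrak D,\Pi)$ has a possibly infinite model with an Olšák polymorphism.*

*Proof.* For Point 1, a homomorphism $\mathcal A_\rho\to\mathfrak M^\uparrow$ sends each variable $x$ to a constant tuple, say with entry $\nu(x)$. It sends each atom to a tuple that begins with the $\nu$-values of its arguments. So $\nu$ satisfies the body of $\rho$, and hence the head. Thus $\mathfrak M^\uparrow$ respects the positive examples. It does not respect the negative one, since $\mathfrak D^\uparrow\to\mathfrak M^\uparrow$. A set function of $\mathfrak M$, applied in each coordinate, is a set function of $\mathfrak M^\uparrow$. Now apply Lemma 3.

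For Point 2, let $\mathcal O$ be such an ontology. Let $\mathcal I$ be the core of $\mathcal T=\mathcal T_{\mathcal O,\mathrm{sig}(E)}$, with Olšák polymorphism $o$. By Lemma 1, $\mathcal T$ respects the positive examples, and so does $\mathcal I$. The negative example gives a homomorphism $g:\mathfrak D^\uparrow\to\mathcal I$ and shows that $B^{\mathcal T}\not\subseteq G^{\mathcal T}$. The latter implies $\mathcal A_\rho\not\to\mathcal I$ for all rules $\rho$ with head $\bot$.

Let $F(X)$ be the free algebra over a set $X$ with one Olšák operation. Extend $g$ to an algebra homomorphism $g:F(D^4)\to(\Delta^{\mathcal I},o)$. Likewise, extend the four projections to $\pi_i:F(D^4)\to F(D)$ and the diagonal map to $\delta:F(D)\to F(D^4)$. Then
$$(g(t),\,g(\delta(\pi_i(t))))\in p_i^{\mathcal I}\quad\text{for all }t\in F(D^4),\tag{$*$}$$
because this holds for the generators and $o$ preserves $p_i^{\mathcal I}$.

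**Claim.** The map $t\mapsto(\pi_1(t),\dots,\pi_4(t))$ is onto $F(D)^4$.

Its image $H$ is a subalgebra that contains $D^4$. Suppose that $H$ contains $F(D)^{i-1}\times D^{5-i}$, and fix all coordinates of a tuple from this set except the $i$-th. The values that complete it to a tuple of $H$ form a subalgebra, by idempotence. They include $D$, and hence all of $F(D)$. Induction on $i$ proves the claim.

Define $\mathfrak M$ on the domain $F(D)$ by setting, for $k$-ary $R$,
$$R^{\mathfrak M}=\{(\pi_1(t),\dots,\pi_k(t))\mid g(t)\in R^{\mathcal I}\}.$$
These relations contain those of $\mathfrak D$. They are preserved by the operation of $F(D)$ because $o$ preserves $R^{\mathcal I}$.

Let $\nu$ satisfy the body of $\rho$ in $\mathfrak M$. For each atom $\alpha$ of $\rho$, choose $t_\alpha$ whose projections begin with the $\nu$-values of the arguments of $\alpha$. For a body atom with symbol $R$, we can ensure $g(t_\alpha)\in R^{\mathcal I}$. For a head atom, we use the claim. By $(*)$, the map $\alpha\mapsto g(t_\alpha)$, $x\mapsto g(\delta(\nu(x)))$ is a homomorphism $\mathcal A_\rho\to\mathcal I$. So the head is not $\bot$. Since $\mathcal I$ respects the example for $\rho$, the assignment $\nu$ satisfies the head in $\mathfrak M$. ∎

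### 3.2 Creating Elements with Polymorphisms

Fix a machine $M$. We use unary symbols $L_0,L_1$, binary symbols $R,S,\mathit{Lt}$, and 4-ary symbols $N_0,N_1$ and $C_s$ for each state $s$. The structure $\mathfrak D$ has domain $\mathbb Z_3$ and
$$R=\{(j,j+1)\mid j\in\mathbb Z_3\},\qquad L_0=\{0\},\qquad C_{s_0}=\{(0,0,0,0)\}.$$
All its other relations are empty.

For $b\in\{0,1\}$, the set $\Pi_M$ contains the following rules. In (1), $(u,v,w)$ ranges over the six non-constant triples of the variables $x,y$.
$$L_b(x)\wedge R(x,y)\to N_b(x,u,v,w)\tag{1}$$
$$N_b(x,y,y,y)\to L_{1-b}(y),\qquad N_b(x,y,y,y)\to S(x,y)\tag{2}$$
$$S(x,y)\to\mathit{Lt}(x,y),\qquad \mathit{Lt}(x,y)\wedge S(y,z)\to\mathit{Lt}(x,z)\tag{3}$$

We represent a counter by the numbers of increments and decrements performed on it so far. At each point of the run, this gives a tuple $(i_1,d_1,i_2,d_2)$, which we call the *record*. Records never decrease in any component. The transitions $(s,\mathsf{inc}_1,s')$, $(s,\mathsf{zero}_1,s')$, and $(s,\mathsf{dec}_1,s')$ contribute, respectively, the rules
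$$\begin{aligned}
C_s(x,y,\bar z)\wedge S(x,x')&\to C_{s'}(x',y,\bar z),\\
C_s(x,x,\bar z)&\to C_{s'}(x,x,\bar z),\\
C_s(x,y,\bar z)\wedge\mathit{Lt}(y,x)\wedge S(y,y')&\to C_{s'}(x,y',\bar z).
\end{aligned}\tag{4}$$
Counter 2 is treated in the same way on the last two arguments. The final rule is $C_{s_{\rm rej}}(x,y,\bar z)\to\bot$.

When the rules are applied to $\mathfrak D$ itself, (2) never fires. An Olšák polymorphism makes it fire again and again.

**Lemma 5.** *If $M$ rejects, then no model of $(\mathfrak D,\Pi_M)$ has an Olšák polymorphism.*

*Proof.* Suppose that there is such a model. Let $a_{0,j}$ be the image of $j\in\mathbb Z_3$, and put
$$a_{n+1,j}=a_{n,j}*a_{n,j+1}.$$
Since $*$ preserves $R$, induction on $n$ gives $R(a_{n,j},a_{n,j+1})$ for all $n$ and $j$.

Write $a_n$ for $a_{n,0}$. We have $L_0(a_0)$. If $L_b(a_n)$ holds, then (1) provides six tuples of $N_b$. The polymorphism maps them to $(a_n,a_{n+1},a_{n+1},a_{n+1})$, so (2) gives $L_{1-b}(a_{n+1})$ and $S(a_n,a_{n+1})$. Thus $S(a_n,a_{n+1})$ holds for all $n$, and $\mathit{Lt}(a_n,a_{n'})$ for all $n<n'$.

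By (4) and induction along the run, $C_s(a_{i_1},a_{d_1},a_{i_2},a_{d_2})$ holds whenever $M$ reaches state $s$ with record $(i_1,d_1,i_2,d_2)$. As $M$ rejects, the final rule is violated. ∎

The elements $a_n$ need not be distinct. If $*$ is a semilattice operation, for instance, they coincide from $n=2$ on. When $M$ accepts, we need a model in which the collapse is delayed until $M$ has halted. The next proof constructs one, and it is the reason for the parity index $b$.

**Lemma 6.** *If $M$ accepts, then $(\mathfrak D,\Pi_M)$ has a finite model with a set function.*

*Proof.* Let $M$ accept after $m$ steps. The domain consists of the pairs $\langle n,j\rangle$ with $0\le n\le m$ and $j\in\mathbb Z_3$, and of an element $\infty$. The *level* of $\langle n,j\rangle$ is $n$, and that of $\infty$ is $m+1$. For $n>m$, let $\langle n,j\rangle$ denote $\infty$. We abbreviate $\langle n,0\rangle$ by $[n]$.

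Define $f(X)=\infty$ if $\infty\in X$. Otherwise, let $n$ be the highest level in $X$, let $J=\{j\mid\langle n,j\rangle\in X\}$, and put
$$f(X)=\begin{cases}\langle n,j\rangle&\text{if }J=\{j\},\\ \langle n+1,j\rangle&\text{if }J=\{j,j+1\},\\ \infty&\text{if }J=\mathbb Z_3.\end{cases}$$
This is well defined, since every two-element subset of $\mathbb Z_3$ equals $\{j,j+1\}$ for exactly one $j$.

With $n,n'$ ranging over all natural numbers, set
$$\begin{aligned}
R&=\{(\langle n,j\rangle,\langle n,j+1\rangle)\mid j\in\mathbb Z_3\},& L_b&=\{[n]\mid n\equiv b \bmod 2\},\\
S&=\{([n],[n+1])\},&\mathit{Lt}&=\{([n],[n'])\mid n<n'\}.
\end{aligned}$$
Let $C_s$ consist of the tuples $([i_1],[d_1],[i_2],[d_2])$ such that $M$ reaches $s$ with record $(i_1,d_1,i_2,d_2)$.

For $n\le m$, let $W_n=\{\langle n,0\rangle,\langle n,1\rangle,[n+1]\}$. Let $N^n$ consist of all $([n],u,v,w)$ with $u,v,w\in W_n$, except the two tuples with $u=v=w\ne[n+1]$. For $n>m$, let $N^n=\{(\infty,\infty,\infty,\infty)\}$. Finally, let $N_b$ be the union of all $N^n$ with $n\equiv b\bmod 2$.

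*The structure is a model.* The map $j\mapsto\langle0,j\rangle$ is a homomorphism from $\mathfrak D$. Rules (1) and (3) hold by definition. The only tuple of the form $(x,y,y,y)$ in $N^n$ has $x=[n]$ and $y=[n+1]$, so (2) holds. All entries of records are at most $m$. On $[0],\dots,[m]$, equality, $S$, and $\mathit{Lt}$ have their arithmetical meaning. A rule (4) therefore applies to a record only if $M$ takes the corresponding transition, and it then yields the next record. The relation $C_{s_{\rm rej}}$ is empty.

*The map $f$ is a set function.* It commutes with the rotation that sends $\langle n,j\rangle$ to $\langle n,j+1\rangle$, so it preserves $R$. On subsets of the chain $[0]<\dots<[m]<\infty$, it returns the maximum. So it preserves $L_b$, $S$, and $\mathit{Lt}$. It also preserves $C_s$, because the records are linearly ordered componentwise.

It remains to consider $\emptyset\neq X\subseteq N_b$. If $X$ contains $(\infty,\infty,\infty,\infty)$, then $f$ returns this tuple. Otherwise, let $n$ be largest such that $X$ meets $N^n$. All entries of tuples in $N^n$ have level at least $n$. By parity, every other tuple of $X$ lies in some $N^{n'}$ with $n'\le n-2$, so its entries have level at most $n-1$. Hence $f$ ignores these tuples in every coordinate, and we may assume $X\subseteq N^n$.

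On subsets of $W_n$, the map $f$ fixes singletons and sends all larger sets to $[n+1]$. So the resulting tuple lies in $\{[n]\}\times W_n^3$. It could be one of the two omitted tuples only if $X$ consisted of that tuple. Thus it lies in $N^n$. ∎

### 3.3 Undecidability and the Size of Fitting Ontologies

*Proof of Theorem 3.* Let $E_M=E(\mathfrak D,\Pi_M)$. Adding to $\mathfrak D$ the six tuples required by (1) gives a three-element model of $(\mathfrak D,\Pi_M)$, since $S$ is empty and $M$ starts with an increment. Point 1 thus follows from Lemma 4. Point 2 follows from Lemmas 4 and 6, and Point 3 from Lemmas 4 and 5. ∎

**Corollary 1.** *Let $\mathcal L\in\{\mathcal{ALC},\mathcal{ALCI}\}$. It is undecidable whether a collection $E$ of AQ examples has a fitting Datalog-rewritable $\mathcal L$-ontology. No computable function of $E$ bounds the size of a smallest such ontology when one exists. Unless PTime = NP, both statements also hold for tractable $\mathcal L$-ontologies.*

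*Proof.* By Theorem 3 and Lemma 2, a decision procedure would separate accepting from rejecting machines. So would a size bound. Up to renaming of auxiliary symbols, only finitely many ontologies lie within the bound, and we can decide whether one of them fits $E_M$ and is not hard over $\mathrm{sig}(E_M)$. ∎

## 4 Conjunctive Queries

CQ examples can create successor chains directly. This lets us strengthen the accepting case to FO-rewritability, without auxiliary symbols.

**Theorem 4.** *From a machine $M$, one can compute a collection $E'_M$ of CQ examples, whose single negative example has an AQ, such that:*

1. *if $M$ accepts, then an FO-rewritable $\mathcal{ALCI}$-ontology over $\mathrm{sig}(E'_M)$ fits $E'_M$, and all queries of $E'_M$ are FO-rewritable under it;*
2. *if $M$ rejects, then every $\mathcal{ALCI}$-ontology that fits $E'_M$ is hard over $\mathrm{sig}(E'_M)$.*

We store each counter in its own tree and let the polymorphism form the product of the two trees. Products of trees are also behind the undecidability of $\mathcal{ELI}$-concept fitting under ontologies (Funk et al. 2019).

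For an instruction $\iota$ and a concept $C$, define $\iota[C]$ by
$$\begin{aligned}
\mathsf{inc}_k[C]&=\exists r_k.(U\sqcap\exists r_k.\exists r_k^-.(V\sqcap\exists r_k^-.C)),\\
\mathsf{dec}_k[C]&=\exists r_k.(V\sqcap\exists r_k.\exists r_k^-.(U\sqcap\exists r_k^-.C)),\\
\mathsf{zero}_k[C]&=Z_k\sqcap C.
\end{aligned}$$
Each of these describes a path that ends in $C$, which we call an *$\iota$-path*. A $\mathsf{dec}_k$-path is a reversed $\mathsf{inc}_k$-path, and a $\mathsf{zero}_k$-path has length zero.

For a word $w=\iota_1\cdots\iota_n$, let $C_w=\iota_1[\cdots\iota_n[\top]\cdots]$. Call $w$ *$k$-valid* if its instructions for counter $k$ can be executed starting from zero. For $k\in\{1,2\}$ and $l=3-k$, let
$$D_k=\mathsf{inc}_k[K_k]\sqcap Z_l\sqcap\exists r_l.(U\sqcap V\sqcap\exists r_l.\top),$$
and let $\mathcal O_K=\{K_1\sqsubseteq D_1,\ K_2\sqsubseteq D_2\}$.

The ABox $\mathcal A_0$ contains $K_k(a_k)$ and $Z_k(a_k)$ for $k=1,2$. For each of the six non-constant triples $\tau\in\{1,2\}^3$, it also contains $e_i(b_\tau,a_{\tau_i})$ for $i=1,2,3$.

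**Lemma 7.** *In every model of $\mathcal A_0$ and $\mathcal O_K$, the element $a_k$ satisfies $C_w$ for all $k$-valid $w$. There is a model $\mathcal U$ in which, for both $k$, it satisfies $C_w$ only for $k$-valid $w$, and whose $e_i$-edges are those of $\mathcal A_0$.*

*Proof.* Every model contains elements $a_k=d_0,d_1,\dots$ of $K_k$ with an $\mathsf{inc}_k$-path from each $d_n$ to $d_{n+1}$. The last two conjuncts of $D_k$ give an $\iota$-path from $d_n$ to itself for every instruction $\iota$ on the other counter. So a $k$-valid word can be followed by staying at $d_n$ while counter $k$ has value $n$.

Let $\mathcal U$ be obtained from $\mathcal A_0$ by exhaustively applying the two CIs, with fresh witnesses for all existential restrictions. In $\mathcal U$, an $\mathsf{inc}_k$-path from $d_n$ must end at $d_{n+1}$. A $\mathsf{dec}_k$-path exists only if $n>0$ and ends at $d_{n-1}$. A $\mathsf{zero}_k$-path exists only if $n=0$. Paths for the other counter return to $d_n$. ∎

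The collection $E'_M$ has the negative example $(\mathcal A_0\cup\{B(c)\},G(c))$ and the following positive examples:

- (a) $(\{K_k(a)\},D_k(a))$ for $k=1,2$;
- (b) $(\{e_1(b,a),e_2(b,a),e_3(b,a)\},Q_{s_0}(a))$;
- (c) for each transition $(s,\iota,s')$, the ABox that consists of $Q_s(a)$ and an $\iota$-path of distinct individuals from $a$ to some $a'$, with the query $Q_{s'}(a')$;
- (d) $(\{Q_{s_{\rm rej}}(a),B(c)\},G(c))$.

*Proof of Theorem 4.* We start with Point 2. Let $w$ be the word of instructions executed by $M$, which is both 1-valid and 2-valid. Suppose that $\mathcal O$ fits and that the core $\mathcal I$ of $\mathcal T=\mathcal T_{\mathcal O,\mathrm{sig}(E'_M)}$ has an Olšák polymorphism. By (a), $\mathcal O$ entails $\mathcal O_K$.

Take a model of $\mathcal A_0$ and $\mathcal O$, and let $g$ be its type map followed by the retraction onto $\mathcal I$. By Lemma 7, $g(a_1)$ and $g(a_2)$ satisfy $C_w$ in $\mathcal I$. Polymorphisms preserve the extensions of $\mathcal{ELI}$-concepts, so $d=g(a_1)*g(a_2)$ satisfies $C_w$ too. Applying the polymorphism to the six elements $g(b_\tau)$ gives an element with an $e_i$-edge to $d$ for each $i$.

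By Lemma 1, $\mathcal T$ respects (b), (c), and (d). By (b), $d$ satisfies $Q_{s_0}$. Following a path that witnesses $C_w$ and using (c), we reach an element of $Q_{s_{\rm rej}}$. Then (d) gives $B^{\mathcal T}\subseteq G^{\mathcal T}$, contradicting the negative example.

For Point 1, let $M$ accept after $m$ steps. Consider the paths from $s$ in the transition graph of $M$ that either have length $m+1$, or have length at most $m$ and end in $s_{\rm rej}$. Let $\Omega_s$ be the set of words that label them, and let $\mathit{Bad}_s=\bigsqcup_{w\in\Omega_s}C_w$. For every transition $(s,\iota,s')$, the inclusion
$$\iota[\mathit{Bad}_{s'}]\sqsubseteq\mathit{Bad}_s\tag{5}$$
is valid, since for each $w\in\Omega_{s'}$ some prefix of $\iota w$ lies in $\Omega_s$.

A path from $s_0$ whose word is both 1-valid and 2-valid is an initial part of the run of $M$. So no word of $\Omega_{s_0}$ has both properties. Let $X_k$ be the disjunction of all $C_w$ such that $w\in\Omega_{s_0}$ is not $k$-valid. Then $\mathit{Bad}_{s_0}\equiv X_1\sqcup X_2$. Put
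$$\begin{aligned}
\mathcal O_1&=\{\exists e_1.X_k\sqcap\exists e_2.X_k\sqcap\exists e_3.X_k\sqsubseteq\bot\mid k=1,2\},\\
\mathcal O&=\mathcal O_K\cup\mathcal O_1\cup\{Q_s\equiv\neg\mathit{Bad}_s\mid s\text{ a state}\}.
\end{aligned}$$

*The ontology $\mathcal O$ fits.* This is clear for (a). In (b), $\mathcal O_1$ keeps $a$ out of $X_1$ and $X_2$, so $Q_{s_0}(a)$ holds. For (c), use (5). The ABox of (d) is inconsistent with $\mathcal O$, because $\Omega_{s_{\rm rej}}$ contains the empty word.

In $\mathcal U$, the element $a_k$ lies outside $X_k$, and every $b_\tau$ has both $a_1$ and $a_2$ as successors. So $\mathcal U$ satisfies $\mathcal O_1$. Adding $B(c)$ and interpreting each $Q_s$ by its definition gives a countermodel for the negative example.

*The ontology $\mathcal O$ is FO-rewritable.* Let $\mathcal O'$ be obtained by weakening each equivalence to $Q_s\sqcap\mathit{Bad}_s\sqsubseteq\bot$. After multiplying out the disjunctions, $\mathcal O'$ is linear. Every model of $\mathcal O'$ becomes a model of $\mathcal O$ by enlarging the concept names $Q_s$. So $\mathcal O$ and $\mathcal O'$ agree on all queries that mention no $Q_s$, and these are FO-rewritable.

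Finally, let $P$ be fresh. Then $\mathcal A\cup\mathcal O\models Q_s(a)$ iff, for all $w\in\Omega_s$, the ABox $\mathcal A\cup\{P(a)\}$ is inconsistent with the linear ontology $\mathcal O'\cup\{P\sqsubseteq C_w\}$. Each of these conditions is defined by an FO sentence. Replacing every atom $P(y)$ by $y=x$ in their conjunction gives a rewriting of $Q_s(x)$. ∎

By Lemma 2, it is therefore undecidable whether an FO-rewritable $\mathcal{ALCI}$-ontology fits a collection of CQ examples.

## 5 Consistency-Based Fitting with a Background Ontology

Theorems 3 and 4 concern DL ontologies and selected queries. Both restrictions can be lifted when the fitted ontology $\mathcal O$ is a module to be added to an existing ontology $\mathcal O_0$. A single example suffices, which says that the fixed ABox $\mathcal A_0$ must remain consistent. We call $\mathcal O$ *admissible* if $\mathcal A_0$ is consistent with $\mathcal O_0\cup\mathcal O$.

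**Theorem 5.** *From a machine $M$, one can compute an $\mathcal{ALCI}$-ontology $\mathcal O_0$ such that:*

1. *if $M$ accepts, there is an admissible $\mathcal{ELI}_\bot$-ontology $\mathcal O$ such that every UCQ is FO-rewritable under $\mathcal O_0\cup\mathcal O$;*
2. *if $M$ rejects, then ABox consistency with $\mathcal O_0\cup\mathcal O$ is NP-hard for every admissible set $\mathcal O$ of relational FO sentences without equality and constants.*

*Proof.* We use a device of Lutz and Wolter (2017) that hides a predicate from both ABoxes and queries. Let $s$ range over the states other than $s_{\rm rej}$ and an extra index $\star$. With fresh symbols $u_s,v_s,Y$, put $H_s=\forall u_s.\exists v_s.\neg Y$. Let $\mathcal O_H$ contain all CIs $\top\sqsubseteq\exists u_s.\top\sqcap\exists v_s.Y$. Also put $H_{s_{\rm rej}}=\top$. The ontology $\mathcal O_0$ consists of $\mathcal O_K$, $\mathcal O_H$, and
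$$\iota[H_{s'}]\sqsubseteq H_s\quad\text{for each transition }(s,\iota,s'),\tag{6}$$
$$\exists e_1.C\sqcap\exists e_2.C\sqcap\exists e_3.C\sqsubseteq\bot\quad\text{for }C\in\{H_{s_0}\sqcap H_\star,\ H_{s_0}\sqcap\neg H_\star\}.\tag{7}$$

For Point 1, let $\mathcal O$ be the ontology $\mathcal O_1$ from the previous proof, with the disjunctions multiplied out. The ontology $\mathcal O'=\mathcal O_K\cup\mathcal O_H\cup\mathcal O$ is linear. It is consistent with $\mathcal A_0$: in $\mathcal U$, add $Y$ and all $u_s$- and $v_s$-loops everywhere. We show that every model $\mathcal J$ of $\mathcal O'$ extends to a model of $\mathcal O_0\cup\mathcal O$ that retracts onto $\mathcal J$. The two ontologies then agree on consistency and on all UCQs, which proves Point 1.

Let $\Gamma_s=\mathit{Bad}_s^{\mathcal J}$ for each state $s$, and let $\Gamma_\star=X_1^{\mathcal J}$. Let $\mathcal H$ be the infinite tree in which every node has one $u_s$-child and one $v_s$-child for each index $s$, and in which $Y$ holds exactly at the $v_s$-children. For each index $s$ and each $d\in\Delta^{\mathcal J}$, attach the root of a fresh copy of $\mathcal H$ as a $v_s$-successor of $d$. If $d\notin\Gamma_s$, attach the root of another copy as a $u_s$-successor.

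The result satisfies $\mathcal O'$, and it retracts onto $\mathcal J$ because $\mathcal J\models\mathcal O_H$. Every old element now satisfies $\exists v_s.\neg Y$, while no new element does. So an old element satisfies $H_s$ iff it lies in $\Gamma_s$. New elements have no $r_k$- or $e_i$-edges and satisfy no $Z_k$, so (6) and (7) concern old elements only. Now (6) follows from (5). The CIs (7) follow from $\mathcal O_1$, since $\Gamma_{s_0}\cap\Gamma_\star\subseteq X_1^{\mathcal J}$ and $\Gamma_{s_0}\setminus\Gamma_\star\subseteq X_2^{\mathcal J}$.

For Point 2, let $w$ be the word executed by $M$. We reduce from 2-colorability of 3-uniform hypergraphs, which is NP-complete (Lovász 1973). Given a hypergraph, build an ABox $\mathcal B$ with a copy of the tree $C_w$ at each vertex. For each hyperedge $\{x_1,x_2,x_3\}$, add a fresh $b$ and the assertions $e_i(b,x_i)$.

In a model of $\mathcal B$ and $\mathcal O_0$, every vertex satisfies $H_{s_0}$ by (6). By (7), $H_\star$ then defines a proper 2-coloring. Conversely, let $\mathcal J$ be a model of $\mathcal A_0$ and $\mathcal O_0\cup\mathcal O$. By Lemma 7, a proper coloring with colors $a_1,a_2$ extends to a homomorphism $\mathcal B\to\mathcal J$. Duplicating elements of $\mathcal J$ preserves equality-free sentences and lets us make this homomorphism injective. So $\mathcal B$ is consistent with $\mathcal O_0\cup\mathcal O$. ∎

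Unless PTime = NP, this form of tractable fitting is thus undecidable for every language between $\mathcal{ELI}_\bot$ and equality-free relational FO.

## 6 Guarded Existential Rules

We finally show that the method of Grosser and Lutz (2026), which combines simulations, products, and finite models, carries over to guarded rules. In this section, ABoxes and queries may use relation symbols of any positive arity. A *guarded rule* is a sentence $\forall\bar x\,(\varphi\to\exists\bar y\,\psi)$, where $\varphi$ and $\psi$ are conjunctions of relational atoms without constants and some atom of $\varphi$ contains all of $\bar x$. Under a finite set of guarded rules, every UCQ has PTime data complexity (Calì, Gottlob, and Lukasiewicz 2012).

Let $\mathcal A$ be an ABox and $\mathfrak J$ a finite structure. Call two assertions of $\mathcal A$ *adjacent* if they share an individual. For $\alpha\in\mathcal A$, let $G^0_\alpha$ be the set of maps from the individuals of $\alpha$ to $\mathfrak J$ that make $\alpha$ true. Let $G^{i+1}_\alpha$ consist of those $g\in G^0_\alpha$ that, for each adjacent $\beta$, agree with a member of $G^i_\beta$ on the shared individuals. These sets decrease and stabilize at sets $G_\alpha(\mathfrak J)$, which form the greatest guarded simulation from $\mathcal A$ to $\mathfrak J$.

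A *splitting* of an example $(\mathcal A,q)$ is obtained as follows. Choose a CQ of $q$ and replace some of its variables by individuals of $\mathcal A$. Then distribute its atoms over possibly empty CQs $q_\alpha$, $\alpha\in\mathcal A$, such that no two share a variable and $q_\alpha$ mentions only individuals of $\alpha$.

**Theorem 6.** *A finite set of guarded rules fits a collection $E$ of UCQ examples iff one can choose a splitting of each positive example such that every $(\mathcal B,q)\in E^-$ admits a finite model $\mathfrak J$ of $\mathcal B$ with*

- *(a) $\mathfrak J\not\models q$, and*
- *(b) $\mathfrak J\models g(q_\alpha)$ for all assertions $\alpha$ of positive examples and all $g\in G_\alpha(\mathfrak J)$.*

*Proof.* 'If'. Choose $\ell$ such that the sets $G^i_\alpha$ have stabilized by stage $\ell$ in all the given models. Read individuals as variables. Let $\bar x_\alpha$ list those of $\alpha$, and let $\bar x_{\alpha\beta}$ list those shared with an adjacent $\beta$. With fresh relation symbols and for $i<\ell$, take the guarded rules
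$$\alpha\to X^0_\alpha(\bar x_\alpha),\qquad X^i_\beta(\bar x_\beta)\to X^i_{\alpha\beta}(\bar x_{\alpha\beta}),$$
$$\alpha\wedge\bigwedge_{\beta\text{ adjacent to }\alpha}X^i_{\alpha\beta}(\bar x_{\alpha\beta})\to X^{i+1}_\alpha(\bar x_\alpha),\qquad X^\ell_\alpha(\bar x_\alpha)\to q_\alpha.$$
On the ABox of a positive example, they derive every $q_\alpha$ and hence the query. Each $\mathfrak J$ satisfies them when we interpret $X^i_\alpha$ by $G^i_\alpha$, and $X^i_{\alpha\beta}$ by the projection of $G^i_\beta$. So the rules fit.

'Only if'. Let $\mathcal O$ fit. UCQ entailment under guarded rules is unchanged by restricting to finite models (Bárány, Gottlob, and Otto 2014). So each negative example $e$ has a finite countermodel $\mathfrak J_e$.

Fix $(\mathcal A,q)\in E^+$. For $\alpha\in\mathcal A$, let $\mathfrak P_\alpha$ be a direct product with one factor $\mathfrak J_e$ for each $e$ and each $g\in G_\alpha(\mathfrak J_e)$. It has one more factor, whose domain is the set of individuals of $\alpha$ and whose relations are total. For each individual $a$ of $\alpha$, rename the element $((g(a))_{e,g},a)$ to $a$. Apart from these individuals, keep the domains of the $\mathfrak P_\alpha$ disjoint.

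Products preserve existential rules, so $\mathfrak P_\alpha$ satisfies $\mathcal O$ and $\alpha$. For adjacent $\alpha$ and $\beta$, the maps in $G_\alpha(\mathfrak J_e)$ and $G_\beta(\mathfrak J_e)$ have the same set of restrictions to the shared individuals. Hence $\mathfrak P_\alpha$ and $\mathfrak P_\beta$ agree on their common elements. In the union of all $\mathfrak P_\alpha$, a match of a rule body therefore lies in any $\mathfrak P_\alpha$ that contains its guard. So the union is a model of $\mathcal A$ and $\mathcal O$, and it has a match of $q$.

Replace the variables that this match sends to individuals by those individuals. Assign each atom to some $\mathfrak P_\alpha$ in which its image holds. This is a splitting, and projecting $\mathfrak P_\alpha$ to its factors gives (b). ∎

**Theorem 7.** *Fitting guarded existential rules to CQ or UCQ examples is 2ExpTime-complete.*

*Proof.* We enumerate the exponentially many choices of splittings. For each choice and each $(\mathcal B,q)\in E^-$, we write a sentence of polynomial size in guarded negation fixpoint logic. Finite satisfiability for this logic is in 2ExpTime (Bárány, ten Cate, and Segoufin 2015).

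The sentence asserts a homomorphic image of $\mathcal B$ and marks the image of each individual by a fresh unary symbol. It denies $q$, with individuals replaced by marked variables. For each assertion $\alpha$ of a positive example, it uses a fresh symbol $W_\alpha$ and states
$$\forall\bar x_\alpha\,(\alpha\to\exists z\,W_\alpha(z,\bar x_\alpha)),\qquad \forall z\,\bar x_\alpha\,(W_\alpha(z,\bar x_\alpha)\wedge Y(z)\to q_\alpha).$$
Here $Y$ is the greatest solution of
$$Y(z)\leftrightarrow\bigvee_\alpha\exists\bar x_\alpha\Big(W_\alpha(z,\bar x_\alpha)\wedge\bigwedge_{\beta\text{ adjacent to }\alpha}\exists z'\,\exists(\bar x_\beta\setminus\bar x_\alpha)\,\big(W_\beta(z',\bar x_\beta)\wedge Y(z')\big)\Big).$$

In a finite model $\mathfrak J$ of the sentence, every $z$ that $W_\alpha$ attaches to a map in $G_\alpha(\mathfrak J)$ lies in $Y$. This gives (a) and (b), after duplicating elements to keep the individuals distinct. Conversely, a structure that satisfies (a) and (b) becomes a model by adding a separate element $z$ for each $\alpha$ and each $g\in G^0_\alpha$.

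For hardness, Boolean CQ entailment $\mathcal B\cup\mathcal O\models q$ under guarded rules is 2ExpTime-hard (Calì, Gottlob, and Kifer 2013). Turn each rule of $\mathcal O$ into a positive example by reading its body variables as individuals, and make $(\mathcal B,q)$ negative. Every fitting rule set entails $\mathcal O$. So some rule set fits iff $\mathcal O$ does, that is, iff $\mathcal B\cup\mathcal O\not\models q$. ∎

## 7 Conclusion

Fitting is decidable for Horn languages as expressive as guarded existential rules. It becomes undecidable when Horn syntax is replaced by the property it is meant to ensure, tractable query evaluation. This happens already for $\mathcal{ALC}$ and atomic queries, where fitting and recognizing tractability are each decidable.

Two cases remain open. The first is FO-rewritable fitting with AQ examples. The second is tractable fitting without a background ontology, either when the examples only prescribe consistency and inconsistency or when all UCQs must be tractable. Our proofs for stand-alone ontologies let positive examples record information at elements created by a polymorphism. We do not know how to do this under either of those conditions.
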